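\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\Ho}{\mathring H^1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\title{A short proof of the limiting absorption principle and of convergence of perfectly matched layers in quasi-cylindrical domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalvin proved that the Dirichlet Laplacian in a quasi-cylindrical domain obeys a limiting absorption principle, and that truncation by a perfectly matched layer is stable and exponentially accurate. We give a short proof of these results under the same hypotheses. It rests on one weighted estimate, obtained by integration by parts in an ordinary differential equation, which holds for finite and infinite layers alike. The same estimate shows that the exponent in the error bound can be doubled.
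\end{abstract}

\section{Introduction}

A perfectly matched layer (PML), a device due to B\'erenger~\cite{Ber}, replaces the unbounded part of a wave problem by an absorbing medium, which is then cut off at a finite distance. Kalvin~\cite{K} justified this procedure for the Helmholtz equation $(\Delta-\mu_0)u=f$ with Dirichlet conditions in a quasi-cylindrical domain. The end of such a domain is analytic in the axial variable and may approach a cylinder arbitrarily slowly. His main result \cite[Theorem~9.3]{K} says that the problem with a finite PML is uniquely solvable, and that its solution converges exponentially, as the layer gets longer, to the solution selected by limiting absorption. We reprove it together with the theorems on which it depends: the limiting absorption principle, decay in the infinite layer, and stability \cite[Theorems~6.1, 7.1, 9.1]{K}. No result of~\cite{K} is assumed.

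In~\cite{K} the infinite and the finite layers are treated separately. Decay comes from locating the essential spectrum of an exponentially conjugated operator. Stability comes from a limit problem in a semi-cylinder and a compound expansion. Both arguments have to be repeated for the adjoint operators. The later work~\cite{K2} on Neumann Laplacians also uses conjugated operators and compound expansions. Other methods are available when the variables separate outside a bounded set: modal expansions~\cite{BBL} and coercivity arguments~\cite{HN} for straight waveguides, and~\cite{Halla} for homogeneous exterior domains. These papers do not treat quasi-cylindrical ends.

Our starting point is the equation $-w''+k^2w=h$ with Dirichlet conditions. Testing it with $\overline{kw}\,e^{2\phi}$ gives a coercive expression whenever $\sup|\phi'|<\Re k$, on any interval. This is exactly the range of decay rates in~\cite{K}. The resulting estimate is uniform in the length of the layer, so that stability and decay become a single statement with a proof of a few lines. Conjugated operators, adjoint problems, the limit problem and the compound expansion are not needed. In addition, the Lax--Milgram lemma takes the place of analytic families of sectorial forms, and Cauchy's formula on a circle takes the place of the theory of Hardy spaces.

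Several ingredients are borrowed. Multiplying each mode by its own phase to gain coercivity is the method of Hohage and Nannen~\cite{HN}. Bounded Lipschitz weights come from Agmon~\cite{Agmon}, and slowly varying cutoffs are familiar from geometric spectral theory~\cite{CFKS}. From~\cite{K} we keep the comparison with a constant coefficient operator near infinity, the final cutoff argument, and the Aguilar--Balslev--Combes argument~\cite{AC,BC,Hun} that excludes real poles of the scaled resolvent.

Section~\ref{s:pre} fixes the setting. The weighted estimate is proved in Section~\ref{s:est}, and the admissible right hand sides are described in Section~\ref{s:an}. The limiting absorption principle follows in Section~\ref{s:lap}, and stability, decay and convergence in Section~\ref{s:pml}.

\section{Preliminaries}\label{s:pre}

Let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary. Its Dirichlet Laplacian $\Delta_\Omega$ has eigenvalues $0<\nu_1\le\nu_2\le\dots$ and an orthonormal basis of eigenfunctions $\Phi_j$. Let $\G\subset\mathbb R^{n+1}$ be a domain with smooth boundary which is the union of a bounded set and an end $\mathcal C=\varkappa(\mathbb R_+\times\Omega)$. Here $\varkappa$ is a diffeomorphism defined on $\mathbb R_+\times\overline\Omega$, and for some $\alpha\in(0,\pi/4)$:
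\begin{enumerate}
\item[\it i.] $x\mapsto\varkappa(x,\cdot)\in C^\infty(\overline\Omega)$ extends analytically to $\mathbb S_\alpha=\{z:|\arg z|<\alpha\}$;
\item[\it ii.] the Jacobian matrix $\varkappa'(z,\cdot)$ tends to $\Id$ in $C^\infty(\overline\Omega)$ as $z\to\infty$, uniformly in $\mathbb S_\alpha$.
\end{enumerate}
We use $(x,y)\in\mathbb R_+\times\Omega$ as coordinates on $\mathcal C$ and put $x=0$ on $\G\setminus\mathcal C$. The bounded truncated domains are $\G_R=\{x<R\}$, and $\G_\infty=\G$. The selfadjoint Dirichlet Laplacian in $L^2(\G)$ is $\Delta=-\nabla\cdot\nabla$.

As usual, $\Ho$ is the closure of the test functions in $H^1$, and $H^{-1}$ is its dual. We write $H^2_0=H^2\cap\Ho$. Smooth functions with bounded support that vanish on the boundary are dense in $H^2_0(\G_R)$ (near $x=R$, expand in the $\Phi_j$), so this notation agrees with~\cite{K}.

Take $s\in C^\infty(\mathbb R)$ such that $s(x)=0$ for $x\le0$, $0\le s'\le1$, and $s'(x)=1$ for large $x$. For $r>0$ and $\lambda\in\mathcal D_\alpha=\{|\lambda|<\sin\alpha\}$ set $z(x)=x+\lambda s(x-r)$. For real $x$ and $t$ we have
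\begin{equation}\label{chord}
z(x)-z(t)=(x-t)(1+\lambda\tau)\ \text{ with some }\tau\in[0,1],\qquad |\arg(1+\lambda\tau)|<\alpha .
\end{equation}
In particular, $z(x)\in\mathbb S_\alpha$ and $\Re z(x)\ge r$ for $x\ge r$. The complex scaling $\vartheta_\lambda$ is the identity on $\G_r$ and sends $\varkappa(x,y)$ to $\varkappa(z(x),y)$. On $\mathcal C$ its Jacobian matrix is
\begin{equation}\label{jac}
\vartheta_\lambda'=\varkappa'(z(x),y)\,\diag\{z'(x),\Id\}\,\varkappa'(x,y)^{-1}.
\end{equation}
The PML operator, whose dependence on $r$ we suppress, is
\[
\Delta_\lambda=-J_\lambda^{-1}\nabla\cdot J_\lambda\mathsf e_\lambda^{-1}\nabla,\qquad
\mathsf e_\lambda=(\vartheta_\lambda')^\top\vartheta_\lambda',\qquad
J_\lambda=\det\vartheta_\lambda'=(\det\mathsf e_\lambda)^{1/2}.
\]
We call $r$ \emph{sufficiently large} if $\mathsf e_\lambda$ is invertible on $\overline\G$ and, for some $\delta>0$,
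\begin{equation}\label{ell}
\Re(\overline\xi\cdot\mathsf e_\lambda^{-1}\xi)\ge\delta|\xi|^2,\qquad \xi\in\mathbb C^{n+1},\ \lambda\in\mathcal D_\alpha .
\end{equation}
This includes every $r$ allowed by \cite[Remark~4.2]{K}. All $r$ beyond some value qualify, because for $x\ge r$ the outer factors in~\eqref{jac} are then uniformly close to $\Id$, while $\Re z'(x)^{-2}\ge\frac14\cos2\alpha$.

By {\it i}, {\it ii} and Cauchy's inequalities, the second derivatives of $\varkappa$ at $(z(x),y)$ tend to zero as $x\to\infty$, locally uniformly in $\lambda$. Hence the Sobolev norms of order at most two in the Cartesian coordinates and in $(x,y)$ are equivalent on $\{x>r\}$. Moreover, $J_\lambda^{\pm1}$, $\mathsf e_\lambda^{-1}$ and their first derivatives are analytic functions of $\lambda$ with values in $L^\infty(\G)$. We shall use three properties of $\Delta_\lambda$.

\begin{enumerate}
\item[(A)] \emph{In the coordinates $(x,y)$, the coefficients of the second order operator
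$\Delta_\lambda-\bigl(\Delta_\Omega-(1+\lambda)^{-2}\partial_x^2\bigr)$
tend to zero uniformly as $x\to\infty$.}

Indeed, in these coordinates $\Delta_\lambda$ is the Laplace--Beltrami expression of the matrix $K^\top K$, where $K=\varkappa'(z(x),y)\diag\{z'(x),\Id\}$. The matrix $K$ tends to $\diag\{1+\lambda,\Id\}$, and its first derivatives tend to zero.

\item[(B)] \emph{For $q<\sin\alpha$ there is $\gamma>0$ such that $\Delta_\lambda-\mu:\Ho(D)\to H^{-1}(D)$ is invertible for $|\lambda|<q$, $\mu\le-\gamma$ and all open $D\subset\G$. The inverse is analytic in $\lambda$.}

Indeed, $\Delta_\lambda$ is $-\nabla\cdot\mathsf e_\lambda^{-1}\nabla$ plus a first order operator with bounded coefficients. By~\eqref{ell} we have $\Re(\Delta_\lambda u,u)\ge\delta\|\nabla u\|^2-C\|\nabla u\|\|u\|$ in $L^2(D)$, and the Lax--Milgram lemma applies.

\item[(C)] \emph{Let $0<a<b\le R$ with $b$ finite. If $u\in\Ho(\G_R)$ and $\Delta_\lambda u\in L^2(\G_R)$, then $u\in H^2(\G_a)$ and, with $C$ independent of $u$ and $R$,}
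\[
\|u;H^2(\G_a)\|\le C\bigl(\|(\Delta_\lambda-\mu)u;L^2(\G_b)\|+\|u;L^2(\G_b)\|\bigr).
\]
This is the usual local regularity for a strongly elliptic operator at a smooth boundary; see, e.g., \cite[Chapter~4]{McL}.
\end{enumerate}

\section{Weighted coercive estimate}\label{s:est}

In this section $r$ is sufficiently large, $\lambda\in\mathcal D_\alpha$, and $\mu$ lies outside the union of parallel rays
\[
\Sigma_\lambda=\{\nu_j+(1+\lambda)^{-2}t:\ j\ge1,\ t\ge0\}\subset\{\Re\mu>0\}.
\]
Then $(1+\lambda)^2(\nu_j-\mu)\notin(-\infty,0]$, so this number has a square root $k_j$ with $\Re k_j>0$. Note that $k_j/\sqrt{\nu_j}\to1+\lambda$ as $j\to\infty$. Fix $\beta$ with
\begin{equation}\label{beta}
0\le\beta<\min_j\Re k_j=\min_j\bigl|\Im\{(1+\lambda)\sqrt{\mu-\nu_j}\}\bigr| .
\end{equation}
For $0\le N<\infty$ put $\phi(x)=\beta\min\{x,N\}$ and
\[
\|u;L^2_\phi(D)\|=\|e^\phi u;L^2(D)\|,\qquad
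\|u;H^2_\phi(D)\|^2=\sum_{|m|\le2}\|\partial^mu;L^2_\phi(D)\|^2 .
\]
The weight is bounded, so it does not change the spaces. From now on \emph{no constant depends on $N$ or $R$}.

\begin{lemma}\label{tail}
Let $L>r$ be large enough, $L<R\le\infty$, and $Q=(L,R)\times\Omega$. Then $\Delta_\lambda-\mu:H^2_0(Q)\to L^2(Q)$ is invertible, and
\begin{equation}\label{tailest}
\|w;H^2_\phi(Q)\|\le C\|(\Delta_\lambda-\mu)w;L^2_\phi(Q)\|,\qquad w\in H^2_0(Q).
\end{equation}
\end{lemma}

\begin{proof}
Consider first the equation $(\Delta_\Omega-(1+\lambda)^{-2}\partial_x^2-\mu)w=h$. For $w=\sum w_j(x)\Phi_j(y)$ and $h=\sum h_j(x)\Phi_j(y)$ it reads
\begin{equation}\label{ode}
-w_j''+k_j^2w_j=(1+\lambda)^2h_j .
\end{equation}
Since $-k_j^2\notin[0,\infty)$, there is exactly one solution $w_j\in H^2_0(L,R)$. Let $\|\cdot\|$ be the norm of $L^2_\phi(L,R)$, and set $E_j=\|w_j'\|^2+|k_j|^2\|w_j\|^2$. Multiply~\eqref{ode} by $\overline{k_jw_j}\,e^{2\phi}$, integrate by parts, and take real parts:
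\[
(\Re k_j)E_j+2\Re\int_L^R\phi'w_j'\,\overline{k_jw_j}\,e^{2\phi}dx
\le|1+\lambda|^2\|h_j\|E_j^{1/2}.
\]
The second term is at most $2\beta\|w_j'\|\|k_jw_j\|\le\beta E_j$ in modulus. Therefore
\[
(\Re k_j-\beta)E_j^{1/2}\le|1+\lambda|^2\|h_j\| .
\]
By~\eqref{beta} and the asymptotics of $k_j$, both $\Re k_j-\beta$ and $|k_j|$ are comparable with $\sqrt{\nu_j}$. Using~\eqref{ode} to bound $w_j''$, we get
\[
\|w_j''\|^2+\nu_j\|w_j'\|^2+\nu_j^2\|w_j\|^2\le C\|h_j\|^2 .
\]
Summed over $j$, the three terms on the left are the squared $L^2_\phi(Q)$-norms of $\partial_x^2w$, $\nabla_y\partial_xw$ and $\Delta_\Omega w$. They control $\|w;H^2_\phi(Q)\|^2$, because $\Delta_\Omega:H^2_0(\Omega)\to L^2(\Omega)$ is invertible. So the series for $w$ converges in $H^2_0(Q)$, and the lemma holds for the constant coefficient operator, with $C$ independent of $L$.

By (A), the difference between this operator and $\Delta_\lambda-\mu$ has norm at most $1/(2C)$ from $H^2_\phi(Q)$ to $L^2_\phi(Q)$ when $L$ is large, whatever $N$ and $R$ are. A Neumann series completes the proof.
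\end{proof}

\begin{proposition}\label{apriori}
There is $T>r+2$ with the following property. If $T\le R\le\infty$, $u\in\Ho(\G_R)$ and $\Delta_\lambda u\in L^2(\G_R)$, then $u\in H^2_0(\G_R)$ and
\begin{equation}\label{main}
\|u;H^2_\phi(\G_R)\|\le C\bigl(\|(\Delta_\lambda-\mu)u;L^2_\phi(\G_R)\|+\|u;L^2(\G_T)\|\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Take $\gamma$ from (B). Choose $L$ so that Lemma~\ref{tail} holds both for $(\mu,\beta)$ and for $(-\gamma,0)$, and put $T=L+2$. Let $\chi(x)$ be a smooth function equal to $0$ for $x\le L$ and to $1$ for $x\ge L+1$.

We have $\chi u\in\Ho(Q)$ and $(\Delta_\lambda+\gamma)\chi u\in L^2(Q)$. The lemma gives a function in $H^2_0(Q)$ with the same image under $\Delta_\lambda+\gamma$, and by (B) this function is $\chi u$. By (C), also $u\in H^2(\G_{L+1})$. Hence $u\in H^2_0(\G_R)$.

Now apply~\eqref{tailest} to $\chi u$. The functions $(1-\chi)u$ and $[\Delta_\lambda,\chi]u$ vanish outside $\G_{L+1}$, and $e^\phi\le e^{\beta T}$ in $\G_{L+1}$. Thus
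\[
\|u;H^2_\phi(\G_R)\|\le C\bigl(\|(\Delta_\lambda-\mu)u;L^2_\phi(\G_R)\|+\|u;H^2(\G_{L+1})\|\bigr),
\]
and (C) with $a=L+1$, $b=T$ gives~\eqref{main}.
\end{proof}

\section{Analytic right hand sides}\label{s:an}

Let $\mathfrak H$ be the space of analytic functions $F:\mathbb S_\alpha\to L^2(\Omega)$ with
\[
\|F;\mathfrak H\|^2=\sup_{|\psi|<\alpha}\int_0^\infty\|F(e^{i\psi}x);L^2(\Omega)\|^2dx<\infty .
\]
Let $\mathcal H_{\alpha,r}$ consist of those $f\in L^2(\G)$ which agree for $x>r$ with some $F\in\mathfrak H$. Such an $F$ is unique, and we give $f$ the norm $\|f;L^2(\G)\|+\|F;\mathfrak H\|$. The scaled function $f_\lambda=f\circ\vartheta_\lambda$ equals $f$ in $\G_r$ and $F(z(x))$ for $x>r$.

The source space $\mathcal H_\alpha(\G)$ of~\cite{K} requires agreement for all $x>0$, and uses the equivalent norm on $\mathfrak H$ given by boundary values. It is therefore continuously embedded in every $\mathcal H_{\alpha,r}$. Our space also contains $L^2(\G_r)$, for which $F=0$.

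\begin{lemma}\label{vectors}
\begin{enumerate}
\item For $f\in\mathcal H_{\alpha,r}$ the function $\mathcal D_\alpha\ni\lambda\mapsto f_\lambda\in L^2(\G)$ is analytic, and $\|f_\lambda;L^2(\G)\|\le C_\lambda\|f;\mathcal H_{\alpha,r}\|$.
\item For each $\lambda\in\mathcal D_\alpha$ the set $\{f_\lambda:f\in\mathcal H_{\alpha,r}\}$ is dense in $L^2(\G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $|\lambda|<q<\sin\alpha$. For $x>0$ we have $z(x)=x(1+\lambda\tau(x))$ with $\tau(x)=s(x-r)/x\in[0,1]$. The function $\omega\mapsto F(x(1+\omega))$ is analytic in $\mathcal D_\alpha$, so
\[
F(z(x))=\sum_{m\ge0}\lambda^m\,\frac{\tau(x)^m}{2\pi i}\oint_{|\omega|=q}F(x(1+\omega))\frac{d\omega}{\omega^{m+1}} .
\]
For fixed $\omega$ the point $x(1+\omega)$ runs along a ray of $\mathbb S_\alpha$. By Minkowski's inequality the coefficient of $\lambda^m$ has norm at most $q^{-m}(1-q)^{-1/2}\|F;\mathfrak H\|$ in $L^2(\mathbb R_+\times\Omega)$. Both claims follow.

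2. Since $f$ is arbitrary in $\G_r$, it suffices to approximate a given $h\in C_c^\infty((r,\infty)\times\Omega)$ by functions $F\circ z$. We use Gaussian smoothing; cf.~\cite{Hun}. For $p>0$ set
\[
F_p(\zeta)=\sqrt{p/\pi}\int_{\mathbb R}e^{-p(\zeta-z(t))^2}h(t,\cdot)\,z'(t)\,dt .
\]
This entire function has Gaussian decay in $\mathbb S_\alpha$, as $\alpha<\pi/4$. Hence $F_p\in\mathfrak H$. By~\eqref{chord} we have $\Re(z(x)-z(t))^2\ge c(x-t)^2$ with $c>0$, and by Cauchy's theorem $\sqrt{p/\pi}\int_{\mathbb R}e^{-p(z(x)-z(t))^2}z'(t)\,dt=1$. Consequently, in the norm of $L^2(\mathbb R\times\Omega)$,
\[
\|F_p\circ z-h\|\le C\sqrt p\int_{\mathbb R}e^{-cpt^2}\|h(\cdot-t,\cdot)-h\|\,dt\to0\quad\text{as }p\to\infty .\qedhere
\]
\end{proof}

\section{Limiting absorption principle}\label{s:lap}

\begin{theorem}\label{LAP}
Let $\mu_0\in\mathbb R$ be an eigenvalue neither of $\Delta_\Omega$ nor of $\Delta$. Let $r$ be sufficiently large and $\lambda\in\mathcal D_\alpha\setminus\mathbb R$.
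\begin{enumerate}
\item The operator $\Delta_\lambda-\mu_0:H^2_0(\G)\to L^2(\G)$ has a bounded inverse.
\item For $f\in\mathcal H_{\alpha,r}$ the outgoing and incoming solutions
\[
u_-=\lim_{\epsilon\downarrow0}(\Delta-\mu_0-i\epsilon)^{-1}f,\qquad
u_+=\lim_{\epsilon\uparrow0}(\Delta-\mu_0-i\epsilon)^{-1}f
\]
exist. For every finite $R$ the resolvents converge in the norm of operators from $\mathcal H_{\alpha,r}$ to $H^2(\G_R)$.
\item In $\G_r$ the function $u_\lambda=(\Delta_\lambda-\mu_0)^{-1}f_\lambda$ equals $u_-$ if $\Im\lambda>0$, and $u_+$ if $\Im\lambda<0$.
\end{enumerate}
\end{theorem}

The proof uses two textbook facts about bounded operators $A:X\to Y$ between Hilbert spaces. First, if $\|u\|\le C(\|Au\|+\|Ku\|)$ with $K$ compact, then $A$ has closed range and finite-dimensional kernel \cite[Chapter~2, Lemma~5.1]{LM}. Second, if an analytic family of operators with closed range and finite-dimensional kernel on a connected open subset of $\mathbb C$ is invertible at one point, then it has a meromorphic inverse. This is the stability of the index \cite[Theorem~IV.5.17]{Kato} combined with the analytic Fredholm theorem \cite[Appendix~C]{DZ}.

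\begin{proof}
Let $\Im\lambda>0$; for $\Im\lambda<0$ one interchanges the upper and lower half-planes. The rays of $\Sigma_\lambda$ then point downward. The set $\mathbb C\setminus\Sigma_\lambda$ is open and connected, and it contains $\mu_0$ and the connected set $W=\{\Im\mu>0\}\cup\{\Re\mu<0\}$.

For every $\mu\notin\Sigma_\lambda$ the operator $\Delta_\lambda-\mu:H^2_0(\G)\to L^2(\G)$ satisfies~\eqref{main} with $\phi=0$ and $R=\infty$, and the restriction $H^2_0(\G)\to L^2(\G_T)$ is compact. For $\mu\le-\gamma$ the operator is invertible, by (B) and Proposition~\ref{apriori}. Hence $(\Delta_\lambda-\mu)^{-1}:L^2(\G)\to H^2_0(\G)$ is meromorphic in $\mathbb C\setminus\Sigma_\lambda$.

We claim that for $f,g\in\mathcal H_{\alpha,r}$
\begin{equation}\label{abc}
\int_\G g\,(\Delta-\mu)^{-1}f=\int_\G J_\lambda g_\lambda\,(\Delta_\lambda-\mu)^{-1}f_\lambda
\end{equation}
as meromorphic functions of $\mu\in W$. Take $q\in(|\lambda|,\sin\alpha)$ and $\mu\le-\gamma$ as in (B), and let the scaling parameter vary in the disk of radius $q$. For its real values the scaling is a diffeomorphism of $\G$ which transforms $\Delta$ into $\Delta_\lambda$, and~\eqref{abc} is a change of variables. By (B) and Lemma~\ref{vectors}.1 the right hand side is analytic in the parameter, so~\eqref{abc} holds for our $\lambda$. Continuation in $\mu$ proves the claim.

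Suppose that $(\Delta_\lambda-\mu)^{-1}$ has a pole of order $m\ge1$ at $\mu_0$, with leading coefficient $P\ne0$. Put $\mu=\mu_0+i\epsilon$ in~\eqref{abc}, multiply by $(i\epsilon)^m$, and let $\epsilon\downarrow0$. The left hand side tends to zero by the spectral theorem, since $\mu_0$ is not an eigenvalue of $\Delta$. Thus $\int_\G J_\lambda g_\lambda Pf_\lambda=0$ for all $f$ and $g$. By Lemma~\ref{vectors}.2 this forces $P=0$, a contradiction. So the resolvent is analytic at $\mu_0$, which is assertion~1.

Now let $g$ run through $L^2(\G_r)$, so that $J_\lambda g_\lambda=g$. Then~\eqref{abc} says that $(\Delta-\mu)^{-1}f=(\Delta_\lambda-\mu)^{-1}f_\lambda$ in $\G_r$. Analyticity at $\mu_0$ and Lemma~\ref{vectors}.1 give, for small $\epsilon>0$,
\[
\|(\Delta-\mu_0-i\epsilon)^{-1}f-u_\lambda;H^2(\G_r)\|\le C\epsilon\|f;\mathcal H_{\alpha,r}\| .
\]
The same argument applies with arbitrarily large $r'>r$ in place of $r$, and $\mathcal H_{\alpha,r}\subset\mathcal H_{\alpha,r'}$ isometrically. This proves assertions 2 and~3.
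\end{proof}

\section{Problem with finite PMLs}\label{s:pml}

Given $g\in L^2(\G_R)$, we look for $v$ such that
\begin{equation}\label{PML}
v\in H^2_0(\G_R),\qquad(\Delta_\lambda-\mu_0)v=g\ \text{ in }\G_R .
\end{equation}

\begin{theorem}\label{stab}
Let $\mu_0$, $r$ and $\lambda$ be as in Theorem~\ref{LAP}, and let $\beta$ satisfy~\eqref{beta} with $\mu=\mu_0$. There is $R_0>r+2$ such that for $R_0<R\le\infty$ the problem~\eqref{PML} has exactly one solution, and
\begin{equation}\label{stabest}
\sum_{|m|\le2}\|e^{\beta x}\partial^mv;L^2(\G_R)\|\le C\|e^{\beta x}g;L^2(\G_R)\|
\end{equation}
with $C$ independent of $R$ and $g$.
\end{theorem}

For $\beta=0$ this is the stability theorem of~\cite{K}, and for $R=\infty$ it is the theorem on decay in the infinite layer. The weight used there is $e^{\beta s(x)}$, which gives equivalent norms.

\begin{proof}
Take $T$ from Proposition~\ref{apriori} with $\mu=\mu_0$. Let $\theta\in C^\infty(\mathbb R)$ equal $1$ on $(-\infty,1/2]$ and $0$ on $[3/4,\infty)$. Suppose that $v$ solves~\eqref{PML} and $2T\le R<\infty$. The function $\theta(x/R)v$, extended by zero, lies in $H^2_0(\G)$ and equals $v$ in $\G_T$. The first order operator $[\Delta_\lambda,\theta(x/R)]$ has coefficients $O(1/R)$. By Theorem~\ref{LAP}.1,
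\[
\|v;L^2(\G_T)\|\le C\|(\Delta_\lambda-\mu_0)\theta(x/R)v;L^2(\G)\|
\le C\|g;L^2(\G_R)\|+\frac CR\|v;H^1(\G_R)\| .
\]
For $R=\infty$ the same theorem gives this bound without the last term. Insert the bound into~\eqref{main}. Since $e^\phi\ge1$, for large $R$ the last term is absorbed by the left hand side, and
\[
\|v;H^2_\phi(\G_R)\|\le C\|g;L^2_\phi(\G_R)\| .
\]
This proves uniqueness. Letting $N\to\infty$ we obtain~\eqref{stabest} by monotone convergence.

Existence for $R=\infty$ is Theorem~\ref{LAP}.1. For finite $R$ the operator $\Delta_\lambda-\mu_0:\Ho(\G_R)\to H^{-1}(\G_R)$ is a compact perturbation of the invertible operator $\Delta_\lambda+\gamma$. By Proposition~\ref{apriori}, its solutions with right hand side in $L^2(\G_R)$ belong to $H^2_0(\G_R)$. In particular it is injective, and the Fredholm alternative gives a solution of~\eqref{PML}.
\end{proof}

We come to the main theorem.

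\begin{theorem}\label{conv}
Under the hypotheses of Theorem~\ref{stab}, let $f\in\mathcal H_{\alpha,r}$ and $e^{\beta x}f_\lambda\in L^2(\G)$. For $R_0<R<\infty$ let $v_R$ be the solution of~\eqref{PML} with $g=f_\lambda$. Put $u=u_-$ if $\Im\lambda>0$, and $u=u_+$ if $\Im\lambda<0$. Then
\begin{equation}\label{error}
\|u-v_R;H^2(\G_r)\|\le Ce^{-\beta R}\|e^{\beta x}f_\lambda;L^2(\G)\|
\end{equation}
with $C$ independent of $R$ and $f$.
\end{theorem}

\begin{proof}
Put $\theta_R=\theta(x-R+1)$ and $w=\theta_Ru_\lambda-v_R$. By Theorem~\ref{LAP}.3 we have $w=u-v_R$ in $\G_r$. The function $w$ solves~\eqref{PML} with the right hand side
\[
h=(\theta_R-1)f_\lambda+[\Delta_\lambda,\theta_R]u_\lambda ,
\]
which vanishes for $x<R-1$. Estimate~\eqref{stabest} for $u_\lambda$ in $\G_\infty$ therefore gives
\begin{equation}\label{resid}
\|h;L^2(\G_R)\|\le Ce^{-\beta R}\|e^{\beta x}f_\lambda;L^2(\G)\| .
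\end{equation}
The proof of Theorem~\ref{stab}, taken with $N=0$, shows that $\|w;H^2(\G_R)\|\le C\|h;L^2(\G_R)\|$, and~\eqref{error} follows.
\end{proof}

\begin{remark}
Inequality~\eqref{error} is the bound of \cite[Theorem~9.3]{K}. Because~\eqref{stabest} holds in finite layers too, a duality argument of Aubin--Nitsche type improves the factor $e^{-\beta R}$ to $e^{-2\beta R}$. Let $\psi$ solve~\eqref{PML} with $g=\overline w/J_\lambda$ in $\G_{r+1}$ and $g=0$ elsewhere. The matrix $\mathsf e_\lambda$ is symmetric, so Green's formula and~\eqref{stabest} give
\[
\|w;L^2(\G_{r+1})\|^2=\int_{\G_R}J_\lambda w\,(\Delta_\lambda-\mu_0)\psi=\int_{\G_R}J_\lambda h\psi
\le Ce^{-\beta R}\|h;L^2(\G_R)\|\,\|w;L^2(\G_{r+1})\| .
\]
Since $h=0$ in $\G_{r+1}$, property (C) and~\eqref{resid} yield
\[
\|u-v_R;H^2(\G_r)\|\le Ce^{-2\beta R}\|e^{\beta x}f_\lambda;L^2(\G)\| .
\]
The doubled exponent is the one expected from modal expansions in a straight waveguide (cf.~\cite{BBL}), where the wave reflected at $x=R$ crosses the layer twice.
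\end{remark}

\end{document}
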